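# Localized Neumann modes in large 2d-systems with a rough boundary: existence, number and size

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a membrane of area $A$ with one rough side, whose depth and slope stay bounded as $A$ grows. We start from a generic periodic tooth shape, which may be arbitrarily shallow, and add a weak slow modulation and a vanishingly small random distortion. We prove that, with high probability, the membrane has at least $c\sqrt A$ low-frequency Neumann eigenmodes with relative localization volume $V_{\rm loc}\le C(\log A)^3/A$. Both the number and the volume are optimal up to the logarithmic factor. Under Dirichlet conditions, every low-frequency mode has $V_{\rm loc}\ge cA^{-1/4}$, for every roughness of bounded depth without overhangs. The localized modes are trapped surface waves, and they persist when the Neumann sum rule is broken.

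## 1. Introduction

Irregularity can confine waves to a small part of the region available to them. For disorder in the bulk this is the subject of Anderson localization [1]. Confinement also occurs when only the boundary is irregular, as in fractal drums [2] and in acoustic cavities, where it increases the damping [3]. A survey is given in [4].

Russ and Hlushchuk [5] found numerically that non-fractal roughness produces many localized low-frequency modes under Neumann conditions and very few under Dirichlet conditions. They attributed the difference to the sum rule $\int\psi=0$. They also argued heuristically that the number of localized modes grows like $\sqrt A$.

The rigorous results closest to these observations are of three kinds. Jones and Steinerberger [6] used the heat kernel to show that weighted sums of squared Neumann eigenfunctions are enhanced in narrow wedges and slits. This enhancement stays bounded when the boundary slope is bounded. Van den Berg and Bucur [7] obtained partial localization of the first nonconstant Neumann mode by attaching a channel whose width tends to zero. Finally, periodic Neumann walls carry Rayleigh–Bloch surface waves [8, 9], which extend along the whole wall. To our knowledge, no earlier result gives eigenmodes confined in both directions for a fixed roughness and a growing body. The difficulty is that the bulk levels have spacing of order $1/A$, so that even a small leak mixes a boundary state with extended states.

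In this paper we prove that such modes exist and obey the $\sqrt A$ law, and that the Dirichlet problem has none. The trapping idea is known in optics, from gently confined cavities [10] and graded gratings [11]. To pass from approximate to true modes we vary a parameter, following Wegner [12] and Hassell [13] (see also [14, 15]). Our parameter is a local dilation, which separates a trapped state from all other states at once.

## 2. Localized modes

We consider the Helmholtz equation $-\Delta\psi=\lambda\psi$, with $\lambda=\omega^2$, in

$$
\Omega=\{(x,y):0<x<L,\ h(x)<y<L\},\qquad -D\le h\le0,\quad L\ge3 .
$$

The area $A$ is of order $L^2$. Eigenfunctions are real and normalized in $L^2$. As in [5], their localization volume is

$$
V=\Big(\int_\Omega\psi^4\Big)^{-1},\qquad V_{\rm loc}=V/A .
$$

The letters $c,C$ denote positive constants that never depend on $L$.

A *tooth profile* is a nonconstant, $\pi$-periodic Lipschitz function $P\le0$. On $G=\{y>P(x)\}$, consider the Neumann problem with the Bloch condition $v(x+\pi,y)=e^{i\pi\xi}v(x,y)$. Its essential spectrum starts at $\operatorname{dist}(\xi,2\mathbb Z)^2$. Let $\lambda_1(\xi)\le\lambda_2(\xi)$ be its first two min-max values. They depend continuously on $\xi$, and on $P$ in the Lipschitz norm.

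We call $P$ *nondegenerate* if $\lambda_1(1)<\lambda_2(1)$. By Lemma 1 below, this holds for generic smooth profiles. It also holds for sinusoidal, triangular and symmetric trapezoidal teeth of any depth.

The *modulated tooth system* is built from $P$, a small number $\alpha>0$ and a large number $K$. Let $N=\lceil20\log L\rceil$, and let $q$ be the smallest even integer with $q\ge KN^{3/2}$. We start from the boundary

$$
y=a(x)P(x),\qquad a(x)=1+\alpha\sin^2(x/q).
$$

Let $\mathcal D_j$ be the disc of radius $6q$ about $z_j=(4\pi qj,0)$, for $1\le j\le J=\lfloor L/(4\pi q)\rfloor-1$. These discs are disjoint and avoid the three straight sides. Fix a smooth nondecreasing function $\vartheta$, equal to $0$ on $(-\infty,3]$ and to $1$ on $[6,\infty)$, and put

$$
w(r)=\vartheta(r/q)^N,\qquad Y_j(z)=\big(1-w(|z-z_j|)\big)(z-z_j). \tag{1}
$$

We move the domain by the flow of each $Y_j$ for a time $t_j$. The times are independent and uniform on $[0,q^{-2}]$.

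These flows preserve the sign of $y$, move points by at most $6/q$, and have derivative $\mathrm{Id}+O(N/q^2)$. The resulting boundary is therefore a graph $h\le0$ with

$$
\|h-P\|_\infty\le\alpha\|P\|_\infty+o(1),\qquad \operatorname{Lip}h\le(1+\alpha)\operatorname{Lip}P+o(1)
$$

as $L\to\infty$. Taking $P=-\delta\sin^2x$ with small $\delta$ makes the roughness as gentle as we like.

**Theorem 1.** *Let $P$ be nondegenerate. Fix $K$ large enough and $\alpha>0$ small enough, depending on $P$. For all large $L$, with probability at least $1-1/L$, the modulated tooth system has at least $cL$ orthonormal Neumann eigenfunctions with $0<\lambda<1$, each of which satisfies*

$$
\int_{\Omega\setminus\mathcal D_j}\psi^2\le L^{-10}\quad\text{for some }j,\qquad V\le C(\log L)^3 .
$$

*The same holds if Dirichlet conditions are imposed on the three straight sides.*

Thus the number of localized modes is proportional to the number of teeth. Their wavelengths exceed two tooth periods. The last sentence of the theorem shows that the sum rule does not cause this localization, since that rule requires Neumann conditions on the entire boundary.

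The next two results hold for arbitrary roughness.

**Theorem 2.** *Let $h$ be any upper semicontinuous function with $-D\le h\le0$. Every Dirichlet eigenfunction with $\lambda\le\Lambda$ satisfies*

$$
\int\psi(x,y)^2\,dx\le \frac CL\quad\text{for every }y,\qquad V\ge cL^{3/2},
$$

*where the constants depend only on $D$ and $\Lambda$.*

In particular, a disc of radius $r$ carries at most $Cr/L$ of any such mode. Rectangular teeth and staircases are included.

**Theorem 3.** *Let $h$ be Lipschitz. In any orthonormal Neumann eigenbasis, the modes with $\lambda_k\le\Lambda$ satisfy*

$$
V_k\ge c,\qquad \sum_{\lambda_k\le\Lambda}\frac1{V_k}\le CL,
$$

*where the constants depend only on $D$, $\Lambda$ and $\operatorname{Lip}h$. Hence at most $CLV_0$ of these modes have $V\le V_0$.*

Both the volume and the number in Theorem 1 are therefore optimal up to a factor $(\log L)^3$.

We shall use one standard bound. For Lipschitz $h$, the domain $\Omega$ is bi-Lipschitz to a square, uniformly in $L$. Nash's inequality $\|v\|_2^4\le C\|v\|_{H^1}^2\|v\|_1^2$ thus holds uniformly. It bounds the Neumann heat kernel at time $1$ by a constant [16, §2.4], so that

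$$
\sum_{\lambda_k\le\Lambda}\psi_k(z)^2\le C,\qquad \#\{k:\lambda_k\le\Lambda\}\le CL^2. \tag{2}
$$

## 3. The modulated tooth system

We first describe the band of surface waves. We then trap waves near the top of this band, and finally show that they give true eigenmodes.

### The surface band

Write $\lambda_*=\lambda_1(1)$. Part (a) below is the known existence of Rayleigh–Bloch waves [8, 9]. The argument for (b) is adapted from [17], and the genericity argument in (c) is of the type introduced by Micheletti [18].

**Lemma 1.** *For every tooth profile:*

(a) $0<\lambda_*<1$.

(b) *$\lambda_1(\xi)<\lambda_*$ for $0<|\xi-1|<1$.*

(c) *$P$ is nondegenerate if it is even and monotone on $[0,\pi/2]$. Among smooth profiles, the nondegenerate ones are open and dense.*

*Proof.* (a) Suppose that the form $Q(v)=\int(|\nabla v|^2-|v|^2)$, taken over one period, is nonnegative on antiperiodic functions. Let $v_n=e^{ix}\chi(y/n)$, where the cutoff $\chi$ equals $1$ on $(-\infty,1]$. Then $Q(v_n)=O(1/n)$. For every antiperiodic $g$ vanishing at large $y$, the Cauchy–Schwarz inequality gives

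$$
0=\lim_n Q(v_n,g)=\int_0^\pi ie^{ix}P'(x)\,\bar g(x,P(x))\,dx .
$$

Thus $P'=0$, a contradiction. So $\lambda_*<1$ is an eigenvalue. It is positive because its eigenfunction is not constant.

(b) Let $u$ be a real eigenfunction for $\lambda_*$, and let $U$ be a component of $\{u>0\}$ in $G$. We claim that the translates $U+(\pi k,0)$, $k\in\mathbb Z$, are disjoint. Translates differing by an odd $k$ carry opposite signs of $u$. If two translates differing by an even $k\ne0$ meet, they coincide. Then $U$ contains a periodic curve $\Gamma$ running from $x=-\infty$ to $x=+\infty$.

The curve $\Gamma+(\pi,0)$ lies in $\{u<0\}$, so it misses $\Gamma$. It has the same maximal and minimal heights as $\Gamma$. Extend it vertically upwards from a highest point and downwards from a lowest point. This gives a path from $y=-\infty$ to $y=+\infty$, bounded in $x$, that avoids $\Gamma$. This is impossible, and the claim follows.

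Now put $v_\xi=\sum_ke^{i\pi\xi k}(u1_U)(x-\pi k,y)$. Its Rayleigh quotient does not depend on $\xi$. Testing the equation for $u$ with $v_1$ shows that the quotient is $\lambda_*$, so $\lambda_1(\xi)\le\lambda_*$. If equality holds, then $v_\xi$ solves the Helmholtz equation and agrees with $u$ on $U$. By analyticity $v_\xi=u$, which forces $e^{i\pi\xi}=-1$.

(c) After a shift, $P$ is nondecreasing on $[0,\pi/2]$. Odd antiperiodic functions vanish at $x=0$. The horizontal sections of the half-cell $0<x<\pi/2$ are intervals starting at $x=0$, so $Q\ge0$ on these functions. The eigenfunctions for $\lambda_*$ are therefore even. They are ground states of the connected half-cell with a Dirichlet condition at $x=\pi/2$, so $\lambda_*$ is simple.

Openness follows from continuity. For density, let $P$ be smooth and $\lambda_*$ multiple. By Hadamard's formula [19], the perturbation $P+tg$ acts on the eigenspace, to first order, through the form

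$$
-\int_0^\pi g\,(\partial_su\,\partial_sv-\lambda_*uv)\,dx,
$$

where $s$ is arclength on the boundary. Suppose this form is scalar for all $g$. Take orthonormal real eigenfunctions $u,v$ and put $Z=u+iv$. Then $(\partial_sZ)^2=\lambda_*Z^2$ on the boundary, so on some arc $Z$ vanishes or has constant argument. A nonzero real combination of $u$ and $v$ then has zero Cauchy data on that arc, contradicting unique continuation. Hence an arbitrarily small perturbation lowers the multiplicity, and we repeat. ∎

### Trapped waves

Let $G_a=\{y>a(x)P(x)\}$. Near $x=0$ the teeth are shallowest, and frequencies just below the band top can propagate. Near $x=\pm\pi q/2$ the deeper teeth place these frequencies in a gap. The next lemma shows that a wave trapped between these two barriers hardly radiates.

**Lemma 2.** *Let $P$ be nondegenerate and $\alpha$ small. There are $c>0$ and a compact interval $I\subset[\lambda_*/2,1)$ with the following property. For every large even $q$, there are $\lceil cq\rceil$ numbers $\mu_i\in I$ and functions $\varphi_i\in H^1(G_a)$, supported in $|z|\le2q$, such that*

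$$
|\langle\varphi_i,\varphi_l\rangle-\delta_{il}|\le e^{-cq},\qquad
\Big|\int_{G_a}(\nabla\varphi_i\cdot\nabla\bar g-\mu_i\varphi_i\bar g)\Big|\le e^{-cq}\|g\|_{H^1}
$$

*for all $g\in H^1(G_a)$.*

*Proof. Step 0: the setting.* By Lemma 1 and nondegeneracy, we can choose $\eta\in(0,1/2)$ and $\gamma>0$ with

$$
\lambda_2(\xi)\ge\lambda_*+3\gamma\quad(|\xi-1|\le2\eta),\qquad
\lambda_1(\xi)\le\lambda_*-2\gamma\quad(\eta/3\le|\xi-1|\le\eta).
$$

In particular $\gamma\le\lambda_*/2$ and $\lambda_*+3\gamma\le(1-2\eta)^2$.

Let $\lambda_j^\alpha(\xi)$ refer to the profile $(1+\alpha)P$. Stretching an eigenfunction vertically strictly lowers its Rayleigh quotient, so $\lambda_1^\alpha(\xi)<\lambda_1(\xi)$ for $|\xi-1|\le2\eta$. Define

$$
2s=\lambda_*-\max_{|\xi-1|\le2\eta}\lambda_1^\alpha(\xi)>0,\qquad I=[\lambda_*-s,\lambda_*+s].
$$

For small $\alpha$, continuity gives $s\le\gamma$ and $\lambda_2^\alpha(\xi)\ge\lambda_*+2\gamma$ on this range. Consequently:

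- **(G1)** $I$ has distance at least $\gamma$ from the Bloch spectra of $P$ for $\eta/3\le|\xi-1|\le\eta$.
- **(G2)** $I$ has distance at least $s$ from the Bloch spectra of $(1+\alpha)P$ for $|\xi-1|\le2\eta$.

Map $G$ onto $G_a$ by $(x,y)\mapsto(x,a(x)y)$ for $y<0$ and by the identity for $y\ge0$. Identify $x$ with $x+\pi q$. Let $H$ be the space $H^1$ on this quotient of $G$, with norm $\|\cdot\|$. The form $\int(\nabla v\cdot\nabla\bar g-\lambda v\bar g)$ pulls back to a form $B_\lambda$ on $H$. Its integrand is unchanged for $y>0$, and for $y<0$ it is

$$
a\,v_x\bar g_x-a'y\,(v_x\bar g_y+v_y\bar g_x)+\frac{1+a'^2y^2}{a}\,v_y\bar g_y-\lambda a\,v\bar g .
$$

Let $B^0_\lambda$ and $B^\alpha_\lambda$ be the same form with $a\equiv1$ and $a\equiv1+\alpha$, respectively.

Suppose one of these forms is restricted to a closed subspace $X$, and the spectral measure of $v\in X$ stays at distance $d\le1$ from $\lambda\le1$. The spectral theorem then gives

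$$
\|v\|\le\frac Cd\,\sup_{g\in X,\ \|g\|=1}|B_\lambda(v,g)| . \tag{3}
$$

Decompose $H=\bigoplus_{m\in\mathbb Z/q\mathbb Z}H_m$, where $H_m$ has Bloch parameter $\xi_m=1+2m/q$. We write $|m|$ for the cyclic distance to $0$. The decomposition is orthogonal in $H$ and for $B^0$ and $B^\alpha$. Multiplication by $e^{2ix/q}$ maps $H_m$ to $H_{m+1}$.

Put $n=\lfloor\eta q/2\rfloor$ and $X=\bigoplus_{|m|\le n}H_m$. We study the *restricted problem*

$$
v\in X,\qquad B_\mu(v,g)=0\quad\text{for all }g\in X .
$$

In $y>0$, functions in $X$ contain only horizontal wavenumbers of modulus at least $1-\eta$. The region $y<0$ is bounded. Hence the restricted problem has discrete spectrum below $(1-\eta)^2$, and in particular in $I$. Constants $C$ in Steps 1–3 do not depend on $q$, $\alpha$ or the small parameters $\beta,\nu,\rho$ introduced there, unless they follow the final choice of these parameters.

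*Step 1: there are at least $cq$ eigenvalues in $I$.* Let $u\in H_0$ be the Bloch eigenfunction for $\lambda_*$, normalized on one period. Take $0<\beta\le\eta/2$, put $n_1=\lfloor\beta q\rfloor$, and consider

$$
f=\sum_{|j|\le n_1}f_je^{2ijx/q}.
$$

Then $fu\in X$ and $\|f'\|_2\le2\beta\|f\|_2$, with norms taken over $[0,\pi q]$. Moreover,

$$
\frac{\|f\sin(x/q)\|_2^2}{\|f\|_2^2}=\frac{\sum_j|f_{j+1}-f_j|^2}{4\sum_j|f_j|^2}.
$$

This quotient has eigenvalues $\sin^2\big(\pi l/(4n_1+4)\big)$ for $1\le l\le2n_1+1$. So there is a space $F$ of dimension $\lfloor\beta n_1\rfloor$ on which $\|(a-1)f\|_2\le\beta\|f\|_2$.

The equation for $u$ gives

$$
B^0_{\lambda_*}(fu,g)=\int f'\,(u\bar g_x-u_x\bar g).
$$

The coefficients of $B-B^0$ are $O(|a-1|+1/q)$. If $p$ is a trigonometric polynomial in $e^{2ix/q}$ of degree less than $q/2$, periodicity shows that $\int|pu|^2$ and $\int|p\nabla u|^2$ are fixed multiples of $\|p\|_2^2$. Applying this to $f$, $f'$ and $(a-1)f$, we obtain

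$$
|B_{\lambda_*}(fu,g)|\le C(\beta+1/q)\,\|fu\|\,\|g\|\qquad(f\in F).
$$

Fix $\beta$ small compared with $s$. By (3), no nonzero $fu$ with $f\in F$ is orthogonal to all restricted eigenfunctions with eigenvalue in $I$. There are thus at least $\dim F\ge cq$ of them.

Let $v$ be one of them, with eigenvalue $\mu$, normalized in $L^2$ on the quotient of $G_a$. Then $\|v\|\le C$. The next two steps are weighted estimates of Combes–Thomas type [20].

*Step 2: decay in the Bloch parameter.* The norm $\sum_je^{|j|}|f_j|$ on Fourier series is submultiplicative. In this norm, the functions $a-1$, $a'$, $a^{-1}-1$ and $a'^2/a$ are all $O(\alpha)$. Writing $v=\sum v_m$, we therefore have, for $g\in H_m$,

$$
|(B_\mu-B^0_\mu)(v,g)|\le\sum_{j\in\mathbb Z}r_j\|v_{m-j}\|\,\|g\|,\qquad \sum_je^{|j|}r_j\le C\alpha. \tag{4}
$$

For $n/2<|m|\le n$, the restricted equation, (G1) and (3) give

$$
\|v_m\|\le \frac C\gamma\sum_jr_j\|v_{m-j}\| .
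$$

Let $S=\max_me^{(|m|-n/2)_+}\|v_m\|$. If the maximum were attained at such an $m$, we would have $S\le C\alpha S/\gamma$. This is false once $\alpha$ is small compared with $\gamma$. The maximum is therefore attained at some $|m|\le n/2$, and $S\le C$.

For $|m|>n$ and $g\in H_m$ we have $B^0_\mu(v,g)=0$, so (4) gives $|B_\mu(v,g)|\le Ce^{-n/2}\|g\|$. Summing over $m$ yields, for large $q$,

$$
|B_\mu(v,g)|\le e^{-n/3}\|g\|\qquad\text{for all }g\in H. \tag{5}
$$

*Step 3: decay in the barrier.* Take $\nu>0$ so small that $n_2=\lfloor\nu q\rfloor\le n/3$. Put

$$
W=\big(2-\cos^2(x/q)\big)^{n_2},\qquad M=\big\|W(|v|+|\nabla v|)\big\|_{L^2}.
$$

Then $|W'|\le\nu W$ and $M\le C\|Wv\|$. Since $W$ is a trigonometric polynomial of degree $n_2$, we have $Wv\in\bigoplus_{|m|\le2n}H_m$. On this space (G2) applies.

For $\|g\|=1$ and $0<\rho<1$ we have three estimates:

$$
\begin{aligned}
|B_\mu(v,Wg)|&\le C2^{n_2}e^{-n/3}\le C,\\
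|B_\mu(Wv,g)-B_\mu(v,Wg)|&\le C\nu M,\\
|(B_\mu-B_\mu^\alpha)(Wv,g)|&\le C(\rho+1/q)M+C(2-\rho)^{n_2}.
\end{aligned}
$$

The first is (5), and the second is the product rule. For the third, the coefficients of $B-B^\alpha$ are $O(\cos^2(x/q)+1/q)$, and $W\le(2-\rho)^{n_2}$ wherever $\cos^2(x/q)>\rho$. By (3),

$$
M\le\frac Cs\Big[(\nu+\rho+1/q)M+(2-\rho)^{n_2}\Big].
$$

Fixing $\nu$ and $\rho$ small compared with $s$ gives $M\le C(2-\rho)^{n_2}$. On the set $\cos^2(x/q)\le\rho/2$ we have $W\ge(2-\rho/2)^{n_2}$. The $H^1$ norm of $v$ on this set is therefore $O(e^{-cq})$. For large $q$, the set contains $|x-\pi q/2|\le2$.

*Step 4: cutting off.* For $y>0$, test the restricted equation with single horizontal Fourier modes. Each mode of $v$ is then seen to decay like $e^{-\kappa y}$, with $\kappa^2\ge(1-\eta)^2-\mu\ge c$. So the $H^1$ norm of $v$ on $y\ge q-1$ is also $O(e^{-cq})$.

Transfer $v$ to $G_a$ and multiply it by a cutoff with bounded gradient. Choose the cutoff equal to $1$ on $\{|x|\le\pi q/2-2,\ y\le q-1\}$ and supported in $\{|x|\le\pi q/2-1,\ y\le q\}$. This changes (5) and the inner products by $O(e^{-cq})$. Applying this to an orthonormal family from Step 1, and decreasing $c$, proves the lemma. ∎

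### From trapped waves to eigenmodes

An accurate approximate mode need not resemble any eigenmode, because it can resonate with the bulk or with another trap. The random times prevent this. Under the flow of $Y_j$, the eigenvalue of a state trapped near $z_j$ scales as $e^{-2t_j}$. We show that an eigenvalue drifts away from this law whenever its eigenfunction has appreciable mass outside $\mathcal D_j$.

Put $\tau=q^{-2}$ and $\sigma=e^{-cq/2}$, with $c$ from Lemma 2.

**Lemma 3.** *Fix $j$, all times other than $t=t_j$, and $\mu\in I$. Call $t$ bad if some eigenfunction satisfies*

$$
|\log\lambda+2t-\log\mu|<\sigma\qquad\text{and}\qquad\int_{\Omega\setminus\mathcal D_j}\psi^2>2^{-N}.
$$

*If $K$ and $L$ are large, the bad times have probability at most $CL^2(2/3)^N$.*

*Proof.* For large $L$, every eigenvalue in this window lies in $[\lambda_*/4,1)$.

Pull the eigenvalue problem back by the flow. This gives a smooth family of forms on a fixed space, so the ordered eigenvalues $\lambda_k(t)$ are Lipschitz. By first-order perturbation theory [19], the right derivatives at a multiple eigenvalue are the eigenvalues, in increasing order, of the form

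$$
Q(\psi)=\int_\Omega\Big[(\operatorname{div}Y_j)(|\nabla\psi|^2-\lambda\psi^2)-2\nabla\psi\cdot(DY_j)\nabla\psi\Big]
$$

on the eigenspace. The left derivatives are the same numbers in decreasing order. For almost every $t$ all $\lambda_k$ are differentiable. At such $t$ the form is scalar, and $\lambda_k'=Q(\psi)$ for every normalized eigenfunction belonging to $\lambda_k$.

Use polar coordinates about $z_j$, and put $b=rw'(r)\ge0$. By (1),

$$
DY_j=(1-w)\,\mathrm{Id}-b\,e_r\otimes e_r .
$$

Testing the eigenvalue equation with $b\psi$ gives $\int b(|\nabla\psi|^2-\lambda\psi^2)=-\int b'\psi\psi_r$. Hence

$$
Q(\psi)=-2\lambda+\int\big(2\lambda w\psi^2+2b\psi_r^2+b'\psi\psi_r\big)
\ge-2\lambda+\int\Big(2\lambda w-\frac{b'^2}{8b}\Big)\psi^2 .
$$

Where $b=0$ we also have $b'=0$, and the quotient is read as zero.

The function $\vartheta'$ is smooth, nonnegative and compactly supported, so $\vartheta''^2\le C\vartheta'$. Differentiating $b=N(r/q)\vartheta^{N-1}\vartheta'$ therefore gives

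$$
\frac{b'^2}{8b}\le\frac{CN^3}{q^2}\,\vartheta^{N-3}\le\frac C{K^2}\,\vartheta^{N-3}\le\frac{\lambda}{27}\,\vartheta^{N-3},
$$

provided $K$ is large and $\lambda\ge\lambda_*/4$. The last expression is at most $\lambda w$ where $\vartheta\ge1/3$, and at most $\lambda3^{-N}$ elsewhere.

Put $F_k(t)=\log\lambda_k(t)+2t-\log\mu$. Since $w=1$ outside $\mathcal D_j$, we have shown that

$$
F_k'(t)\ge\int_{\Omega\setminus\mathcal D_j}\psi^2-3^{-N} \tag{6}
$$

for almost every $t$ with $|F_k(t)|<\sigma$.

The function $F_k'1_{\{|F_k|<\sigma\}}$ is the derivative of $F_k$ truncated to $[-\sigma,\sigma]$. Its integral over $[0,\tau]$ is thus at most $2\sigma$. By (6), the times that are bad for the index $k$ have measure at most $2^N(2\sigma+\tau3^{-N})$. Since $q\ge KN^{3/2}$, we have $2\sigma\le\tau3^{-N}$ for large $L$. By (2), only $CL^2$ indices can enter the window. Summing over them and dividing by $\tau$ proves the lemma. ∎

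*Proof of Theorem 1.* Apply Lemma 3 to every $j$ and every $\mu_i$ of Lemma 2. There are at most $L$ such pairs. Hence no time is bad, except on an event of probability at most $CL^3(2/3)^N\le1/L$.

On $|z-z_j|\le5q/2$, the flow is exactly the dilation by $e^{t_j}$. The functions

$$
\varphi_{ij}(z)=e^{-t_j}\varphi_i\big(e^{-t_j}(z-z_j)\big)
$$

are therefore approximate modes of $\Omega$, with approximate eigenvalues $e^{-2t_j}\mu_i$ and error $O(e^{-cq})$ in the sense of Lemma 2.

Let $\Pi_j$ be the spectral projection onto the union over $i$ of the windows $|\log\lambda+2t_j-\log\mu_i|<\sigma$. Expanding in eigenfunctions gives

$$
\|(1-\Pi_j)\varphi_{ij}\|_2\le Ce^{-cq}/\sigma=Ce^{-cq/2}.
$$

The Gram matrix of the functions $\Pi_j\varphi_{ij}$ is thus exponentially close to the identity, and $\Pi_j$ has rank at least $cq$.

Every eigenfunction in these windows has mass at most $2^{-N}\le L^{-10}$ outside $\mathcal D_j$. Different discs therefore give different members of an eigenbasis, and we obtain at least $cqJ\ge c'L$ of them. For each one,

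$$
\frac12\le\int_{\Omega\cap\mathcal D_j}\psi^2\le|\mathcal D_j|^{1/2}V^{-1/2},
$$

so $V\le Cq^2\le C(\log L)^3$.

The functions $\varphi_{ij}$ and the fields $Y_j$ vanish near the straight sides. Dirichlet conditions on those sides only lower the eigenvalue count in (2). The proof therefore applies to that case unchanged. ∎

## 4. Localization in general systems

We now let $h$ be arbitrary and $\lambda\le\Lambda$. In the square $(0,L)^2$, expand

$$
\psi=\sum_nf_n(y)\,e_n(x),\qquad \xi_n=\pi n/L .
$$

Here $e_n=\cos\xi_nx$ and $f_n'(L)=0$ in the Neumann case, while $e_n=\sin\xi_nx$ and $f_n(L)=0$ in the Dirichlet case. In both cases $f_n''=(\xi_n^2-\lambda)f_n$.

Call $n$ *oscillating* if $\lambda-\xi_n^2\ge L^{-2}$. Let $\psi^o$ be the sum over these $n$, and put

$$
\psi^e=\psi-\psi^o,\qquad p(y)=\int_0^L\psi^e(x,y)^2\,dx .
$$

The $L^4$ estimate below uses Zygmund's method [21].

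**Lemma 4.** *For either boundary condition and $0\le y'\le y\le L$, $y>0$,*

$$
\int_0^L(\psi^o)^2dx\le\frac CL,\qquad\iint_{(0,L)^2}(\psi^o)^4\le CL^{-3/2}, \tag{7}
$$

$$
p(y)\le4p(y'),\qquad\int_0^L(\psi^e)^4dx\le\frac{C\,p(y)\,p(y/2)}{y}. \tag{8}
$$

*Proof.* For oscillating $n$, the function $f_n$ is $c_n\cos\eta_n(L-y)$ or $c_n\sin\eta_n(L-y)$, where $\eta_n=(\lambda-\xi_n^2)^{1/2}\ge1/L$. Hence $\int_0^Lf_n^2\ge Lc_n^2/4$, and

$$
\sum c_n^2\le8/L^2. \tag{9}
$$

This gives the first bound in (7).

Up to reflections, $\psi^o$ is a sum of four functions $U=\sum d_ne^{i\xi_nx+i\eta_ny}$ with $|d_n|\le|c_n|$. Orthogonality in $x$ gives

$$
\int_0^{2L}|U|^4dx=2L\sum_l\Big|\sum_nd_nd_{l-n}e^{i(\eta_n+\eta_{l-n})y}\Big|^2 .
$$

For fixed $l$, the phase $\eta_n+\eta_{l-n}$ is a concave function of $\xi_n$ with second derivative at most $-2\Lambda^{-1/2}$. The preimage of an interval of length $1/L$ thus consists of at most two intervals of length $CL^{-1/2}$. It contains at most $C\sqrt L$ of the points $\xi_n$.

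If every interval of length $1/L$ contains at most $M$ of the frequencies $\omega_n$, then

$$
\int_0^L\Big|\sum b_ne^{i\omega_ny}\Big|^2dy\le CLM\sum|b_n|^2 .
$$

This follows by majorizing $1_{[0,L]}$ with a function whose Fourier transform is supported in $[-1/L,1/L]$. We conclude that $\iint|U|^4\le CL^{5/2}(\sum c_n^2)^2\le CL^{-3/2}$.

For the remaining $n$, put $\kappa_n=(\xi_n^2-\lambda)_+^{1/2}$. The explicit solutions satisfy

$$
|f_n(y)|\le2e^{-\kappa_n(y-y')}|f_n(y')| ,
$$

which proves the first part of (8). At most one of these $n$ has $\xi_n\le\sqrt\lambda$, and the others have $\kappa_n\ge\xi_n-\sqrt\lambda$. Hence $\sum e^{-\kappa_ny}\le CL/y$. Taking $y'=y/2$ and using the Cauchy–Schwarz inequality gives $\sup_x\psi^e(x,y)^2\le Cp(y/2)/y$. The second part of (8) follows. ∎

The Dirichlet bound rests on a variational version of Rellich's identity. It is modelled on the estimate of Chandler-Wilde and Monk for rough surfaces [22].

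*Proof of Theorem 2.* Extend $\psi$ by zero. Let $\theta(y)=D+y$ for $-D\le y\le0$, and $\theta(y)=D(1-y/L)$ for $0\le y\le L$. For small $t>0$, the map $\Phi_t(x,y)=(x,y+t\theta(y))$ sends $\Omega$ into itself. Hence $\psi_t=\psi\circ\Phi_t^{-1}$ belongs to $H_0^1(\Omega)$. This is where the Dirichlet condition enters.

Write $E(v)=\int(|\nabla v|^2-\lambda v^2)$. The eigenvalue equation gives

$$
E(\psi_t)=E(\psi_t-\psi)\ge-\lambda\|\psi_t-\psi\|_2^2=-O(t^2).
$$

Since $E(\psi)=0$, the right derivative at $t=0$ is nonnegative:

$$
\int\theta'(y)\,\big(\psi_x^2-\psi_y^2-\lambda\psi^2\big)\ge0. \tag{10}
$$

Let $E_-$ be the contribution of $y<0$ to $E(\psi)$. The contribution of $y>0$ is $-E_-$, so (10) gives

$$
2\int_{y<0}\psi_y^2\le(1+D/L)E_-+2D\lambda/L .
$$

Integration by parts in the square gives $E_-=\frac L2\sum_nf_n(0)f_n'(0)$. The non-oscillating terms are nonpositive, since for them $|f_n|$ is decreasing. By (9), the oscillating terms contribute at most $4\sqrt\Lambda/L$. Thus $\int_{y<0}\psi_y^2\le C/L$.

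Integrating upwards from $y=-D$ yields $\int\psi^2dx\le C/L$ for all $y\le0$. In particular $p(0)\le C/L$. By (7) and (8), the same bound holds on every line with $y>0$.

Let $\chi(y)$ be a cutoff equal to $1$ for $y\le1$ and to $0$ for $y\ge2$. Then

$$
\int|\nabla(\chi\psi)|^2=\int(\lambda\chi^2+\chi'^2)\psi^2\le C/L .
$$

The Sobolev inequality gives $\int_{y<1}\psi^4\le CL^{-2}$. Lemma 4 gives

$$
\int_{y>1}\psi^4\le CL^{-3/2}+CL^{-2}\log L .
$$

Hence $1/V\le CL^{-3/2}$. ∎

*Proof of Theorem 3.* By (2), each mode satisfies $|\psi|\le C$, so $V\ge c$.

Since $\int_0^Lp\le1$, the first part of (8) gives $p(y/2)\le8/y$. The second part then gives

$$
\int_0^L(\psi^e)^4dx\le Cy^{-2}\int_0^L\psi^2dx .
$$

Using this and (7) for $y>1$, and $|\psi|\le C$ for $y<1$, we obtain

$$
\frac1V\le CL^{-3/2}+C\int_\Omega\frac{\psi^2}{(1+y_+)^2}.
$$

Summing over the modes and applying both parts of (2) yields $\sum1/V_k\le CL^{1/2}+CL$. ∎

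## 5. Summary and conclusions

We have proved that the contrast between Neumann and Dirichlet modes observed in [5] can occur in arbitrarily large systems with arbitrarily gentle roughness. With high probability, the modulated tooth system has at least $c\sqrt A$ Neumann modes with $V_{\rm loc}\le C(\log A)^3/A$. No uniformly Lipschitz roughness can improve the number or the volume by more than a factor $(\log A)^3$. In the same domains, all low-frequency Dirichlet modes have $V_{\rm loc}\ge cA^{-1/4}$.

The mechanism is local and does not involve the sum rule. Neumann teeth bind a band of surface waves. A slow modulation traps a fixed fraction of that band with exponentially small radiation, and a small random distortion removes resonances with the bulk. Under Dirichlet conditions, inequality (10) prevents any such binding.

The existence theorem concerns teeth whose depth varies slowly, on a length of order $(\log A)^{3/2}$. It does not cover independently chosen teeth or the small lattice systems simulated in [5]. Whether the logarithmic factor can be removed while keeping $c\sqrt A$ modes remains open.
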